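# The exact Calderón theorem for noncommutative maximal operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to an absolute constant, the best maximal inequality in a symmetric space that follows from two weak type, or two restricted weak type, noncommutative maximal inequalities. This replaces the sufficient Boyd index condition in Dirksen's interpolation theorem by a necessary and sufficient one. As a consequence we find the best constant in the noncommutative Marcinkiewicz theorem up to an absolute factor. Near a weak type endpoint $p_i<\infty$ it has order $|p-p_i|^{-1-1/p_i}$, whereas the known bound was $|p-p_i|^{-2}$. We also find the optimal domain at the lower endpoint.

## 1. Introduction

### 1.1. Setting

Let $(\mathcal M,\tau)$ and $(\mathcal N,\sigma)$ be von Neumann algebras with normal semifinite faithful traces. We write $L_0$ for the measurable operators, $\mu(x)$ for the singular value function and $\prec\prec$ for submajorization. An *r.i. space* is a rearrangement invariant Banach function space $F$ on $(0,\infty)$ with the Fatou property. Such spaces are fully symmetric, and $F'$ denotes the Köthe dual. "Increasing" and "decreasing" are meant in the weak sense.

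A *majorant* of a family $y=(y_\alpha)$ in $L_0(\mathcal N)_+$ is an $a\in L_0(\mathcal N)_+$ with $y_\alpha\le a$ for all $\alpha$. Put
$$\|y\|_{F(\ell_\infty)}=\inf\{\|a\|_F: a\text{ is a majorant of }y\},\qquad 
\nu_t(y)=\inf_{\sigma(1-e)\le t}\ \sup_\alpha\|ey_\alpha e\|_\infty ,$$
where $e$ runs over projections. Note that $\mu_t(y_\alpha)=\mu_t(y_\alpha^{1/2})^2\le\nu_t(y)$.

A family $T=(T_\alpha)$ of maps between positive cones has *weak type $(X,q)$* with constant $C$ if
$$\nu_t(Tx)\le Ct^{-1/q}\|x\|_X\qquad(t>0,\ x\in X(\mathcal M)_+).$$
For $X=L_p$ this is the usual weak type $(p,q)$, called M-weak type in [D]. *Restricted weak type $(p,q)$* means the same inequality for projections $x$ only. "Sublinear" means subadditive and positively homogeneous.

### 1.2. Previous results

For $1\le p_0<p<p_1\le\infty$ define $\theta$ and $A$ by
$$\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1},\qquad A=A(p_0,p,p_1)=\frac p{p-p_0}+\frac p{p_1-p}.$$

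* Junge and Xu [JX2] showed that weak type $(p_0,p_0)$ and strong type $(p_1,p_1)$ imply strong type $(p,p)$, with constant $O((p-p_0)^{-2})$ as $p\downarrow p_0$. The exponent 2 is optimal when $p_0=1$ [JX1].
* Extending this and [BCO], Dirksen [D] showed that sublinear order preserving families of restricted weak types $(p_i,p_i)$ map $E$ to $E(\ell_\infty)$. Here $E$ is any fully symmetric space with Boyd indices strictly between $p_0$ and $p_1$, with no upper condition if $p_1=\infty$. On $L_p$ his constant is $O(|p-p_i|^{-2})$ at each finite endpoint.
* Cadilhac and Ricard [CR] gave a simpler proof, with the bound $C\,C_0^{1-\theta}C_1^\theta(pA)^2$ for weak type constants $C_0,C_1$. They also constructed majorants independent of $p$.
* González-Pérez, Parcet and Pérez García [GPP] treated weak Orlicz types. They noted a better estimate, corresponding to the exponent $1+1/p$, when the *input is a projection*.
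* For conditional expectations, Hu [H] obtained the endpoint estimate $L\log^2L\to L_1(\ell_\infty)$. Jiao, Sukochev, Wu and Zanin [JSWZ] proved a distributional dual Doob inequality, in which a Hardy operator acts on the square root of a singular value function.

These interpolation theorems give sufficient conditions. To my knowledge, no characterization was known, nor any exponent below 2 for general inputs.

### 1.3. New results

Fix r.i. spaces $X_0,X_1$ and $1\le q_0<q_1\le\infty$. We consider maps $T_\alpha:(X_0+X_1)(\mathcal M)_+\to L_0(\mathcal N)_+$ under either of two hypotheses.

**(W)** The $T_\alpha$ are subadditive, and $T$ has weak types $(X_i,q_i)$, $i=0,1$, with constant 1.

**(R)** $X_i=L_{p_i,1}$ with $1\le p_i\le\infty$, the $T_\alpha$ are sublinear and order preserving, and $T$ has restricted weak types $(p_i,q_i)$, $i=0,1$, with constant 1.

Here $\|f\|_{p,1}=\int_0^\infty|\{|f|>\lambda\}|^{1/p}d\lambda$ and $L_{\infty,1}=L_\infty$. Dirksen's hypothesis is (R) with $p_i=q_i$.

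Put $\beta_i=1/(2q_i)$ and $\delta=1/q_0-1/q_1$. The classical Calderón majorant of $f\in X_0+X_1$ is
$$M_f(t)=\inf_{f=f_0+f_1}\big(t^{-1/q_0}\|f_0\|_{X_0}+t^{-1/q_1}\|f_1\|_{X_1}\big)=t^{-1/q_0}K(t^\delta,f;X_0,X_1),$$
where $K$ is Peetre's functional.

Let $\mathcal D$ be the set of nonzero bounded decreasing functions $g\ge0$ with bounded support. For $g\in\mathcal D$ define
$$G(t)=\Big(\int_0^tg\Big)^{1/2},\qquad U(t)=\int_0^t(t/s)^{\beta_1}dG(s),\qquad V(t)=\int_t^\infty(t/s)^{\beta_0}dG(s),$$
and set
$$g^\sharp=G'\,(U+V)+\frac{\delta}{2t}\,UV,\qquad [M]_F=\sup_{g\in\mathcal D}\frac{\int_0^\infty M\,g^\sharp}{\|g\|_{F'}}.$$
With $g$ in place of $g^\sharp$, the quantity $[M_f]_F$ would be the classical bound $\|M_f\|_F$. The main theorem says that passing from $g$ to $g^\sharp$ is exactly the cost of noncommutativity.

**Theorem 1.** *There is an absolute constant $C$ with the following properties.*

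*(a) Let $T$ satisfy* (W) *or* (R)*, let $x\in(X_0+X_1)(\mathcal M)_+$ and put $f=\mu(x)$. For every r.i. space $F$,*
$$\|Tx\|_{F(\ell_\infty)}\le C\,[M_f]_F.$$
*Moreover, if a decreasing function $0\le h\in L_1+L_\infty$ satisfies*
$$\int M_f\,g^\sharp\le\int hg\qquad\text{for all }g\in\mathcal D,\tag{1}$$
*then $Tx$ has a majorant $a$ with $\mu(a)\prec\prec Ch$.*

*(b) Let $\mathcal M=L_\infty(0,\infty)$ and let $\mathcal N$ be a $\mathrm{II}_\infty$ factor. There is a single family $\mathcal T$ of positive linear maps satisfying* (W) *such that, for every $0\le f\in X_0+X_1$ and every majorant $a$ of $\mathcal Tf$, inequality (1) holds with $h=C\mu(a)$. In particular, for every r.i. space $F$,*
$$[M_f]_F\le C\,\|\mathcal Tf\|_{F(\ell_\infty)}.$$

If $X_i=L_{p_i,1}$, then $\mathcal T$ also satisfies (R). So, under either hypothesis and for any symmetric space $E\subset X_0+X_1$, all admissible families are bounded from $E$ to $F(\ell_\infty)$ **if and only if**
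$$\sup_{\|f\|_E\le1}[M_f]_F<\infty .$$
This supremum is the best constant up to an absolute factor. For fully symmetric $F$ without the Fatou property, the same holds with $[M_f]_F$ replaced by the infimum of $\|h\|_F$ over decreasing $h$ satisfying (1). Dirksen's theorem is recovered in Section 5.

Next consider the inequality
$$\|Tx\|_{L_p(\ell_\infty)}\le \mathsf C\;C_0^{1-\theta}C_1^\theta\,\|x\|_p\qquad(x\ge0).$$
Let $\mathsf C_{\rm w}$ be the least $\mathsf C$ valid for all algebras and all subadditive families of weak types $(p_i,p_i)$ with constants $C_i$. Define $\mathsf C_{\rm r}$ likewise for sublinear order preserving families of restricted weak types $(p_i,p_i)$.

**Theorem 2.** *For all $1\le p_0<p<p_1\le\infty$, with absolute implied constants,*
$$\mathsf C_{\rm w}\asymp A^{1+1/p},\qquad \mathsf C_{\rm r}\asymp A^2 .$$

Thus the known exponent 2 drops to $1+1/p_i$ at every weak type endpoint $1<p_i<\infty$. For example, weak types $(2,2)$ and $(\infty,\infty)$ give the sharp order $(p-2)^{-3/2}$. For restricted weak type, the exponent 2 is sharp at every finite endpoint.

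The last result concerns the endpoint itself, where the Boyd index condition fails.

**Theorem 3.** *Let $1\le p<q\le\infty$ and $\tau(1)\le1$. Let $T$ be subadditive and of weak types $(p,p)$ and $(q,q)$ with constant 1. If $x\ge0$ and the right side below is finite, then $Tx$ has a majorant $a$ with*
$$\int_0^1\mu_t(a)^p\,dt\le C_{p,q}\int_0^1\mu_t(x)^p\log^{p+1}(e/t)\,dt .$$
*For the corresponding family $\mathcal T$, the reverse inequality holds, with another constant, for every $0\le x\in L_p(0,1)$ and every majorant $a$.*

So the optimal domain is the Orlicz space given by $t^p\log^{p+1}(e+t)$. For $p=1$ this is Hu's space $L\log^2L$.

**Sources of ideas.** Nested projections combined with Cauchy–Schwarz come from [JX2, D, CR], and the duality for maximal norms from [J]. Block matrix counterexamples with scalar domain appear in [CR]. The new ingredients are the linearizing identity of Lemma 4, the use of $K$-divisibility in both directions, and the extremal family.

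## 2. Scalar preliminaries

We use standard facts on r.i. spaces [BS, KPS] and singular values [FK], and the following theorem of Brudnyi and Krugljak [BK]; see also [Cw, Theorem 1].

**$K$-divisibility.** *There is an absolute constant $\gamma$ with the following property. Let $(Y_0,Y_1)$ be a Banach couple and suppose $K(\cdot,y)\le\sum_j\varphi_j$, where the $\varphi_j\ge0$ are concave on $(0,\infty)$ and $\sum_j\varphi_j(1)<\infty$. Then $y=\sum_jy_j$ in $Y_0+Y_1$ with $K(\cdot,y_j)\le\gamma\varphi_j$.*

The function $t^{1/q_0}M_f(t)$ increases and $t^{1/q_1}M_f(t)$ decreases. Hence $M_f$ decreases and $M_f(t/2)\le2M_f(t)$. The isometric Köthe duality between sums and intersections gives, for $f\ge0$,
$$M_f(t)=\sup\Big\{\int f\ell:\ \ell\ge0,\ \|\ell\|_{X_i'}\le t^{-1/q_i}\ (i=0,1)\Big\}.\tag{2}$$

Suppose $X_i=L_{p_i,1}$ and $d(\lambda)=|\{f>\lambda\}|$, and read $d^{1/\infty}$ as $1_{\{d>0\}}$. Then
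$$M_f(t)=\int_0^\infty m^\lambda(t)\,d\lambda,\qquad m^\lambda(t)=\min_{i=0,1}d(\lambda)^{1/p_i}t^{-1/q_i}.\tag{3}$$
Indeed, the integral is a Lorentz norm of $f$ dominated by both norms $t^{-1/q_i}\|\cdot\|_{X_i}$, so it is at most $M_f(t)$. Cutting $f$ at the height where the minimum changes branch gives equality.

Call a function *elementary* if it has the form
$$m(t)=\min(c_0t^{-1/q_0},c_1t^{-1/q_1}),\qquad c_0,c_1\in[0,\infty]\text{ not both infinite}.$$
For $g\in\mathcal D$ we have
$$G(t)\ge\sqrt{tg(t)},\qquad G'(t)=\frac{g(t)}{2G(t)}\le\frac12\sqrt{g(t)/t}.\tag{4}$$
Since $\beta_1<1/2$, it follows that $g^\sharp$ is locally bounded on $(0,\infty)$, and that $\int\sqrt m\,dG<\infty$ when $c_1<\infty$.

**Lemma 4.** *For elementary $m$ and $g\in\mathcal D$,*
$$\int m\,g^\sharp=\Big(\int\sqrt m\,dG\Big)^2.$$

*Proof.* Let $u(r)=r^{\beta_1}\sqrt{m(r)}$ and $v(r)=r^{\beta_0}\sqrt{m(r)}$. Their product $w(r)=\min(c_0r^{-\delta/2},c_1r^{\delta/2})$ is unimodal and satisfies $|w'|=\delta w/(2r)$ a.e. The function $u$ is constant where $w$ increases, and $v$ is constant where $w$ decreases. So for $s<t$,
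$$2u(s)v(t)=2\max_{[s,t]}w=w(s)+w(t)+\frac\delta2\int_s^tw(r)\frac{dr}r .$$
Dividing by $s^{\beta_1}t^{\beta_0}$ gives
$$2\sqrt{m(s)m(t)}=(s/t)^{\beta_0}m(s)+(t/s)^{\beta_1}m(t)+\frac\delta2\int_s^t(r/s)^{\beta_1}(r/t)^{\beta_0}m(r)\frac{dr}r .$$
Integrate over $\{s<t\}$ against $dG(s)\,dG(t)$. By Tonelli's theorem the three terms give $\int mG'V$, $\int mG'U$ and $\frac\delta2\int mUV\,dr/r$. ∎

**Lemma 5.** *For $f\in X_0+X_1$ there is a sequence of elementary functions $m_j$ with $M_f\le\sum_jm_j\le2M_f$.*

*Proof.* Let $P$ be the piecewise linear interpolant of $K(\cdot,f)$ at the points $2^j$, $j\in\mathbb Z$. Then $P$ is concave and $P\le K\le2P$. If $s_j\ge0$ is the drop in its slope at $2^j$, then
$$P(u)=P(0+)+P'(\infty)u+\sum_js_j\min(2^j,u).$$
Put $u=t^\delta$ and multiply by $2t^{-1/q_0}$. ∎

Since $(cg)^\sharp=cg^\sharp$, we may normalize $\int g=1$. In that case, for integers $k\le0$, let $t_k$ be the least number with $G(t_k)=2^k$. Concavity of $G^2$ gives $t_{k-1}\le t_k/4$. The interval $(t_{k-1},t_k)$ has $dG$-mass $2^{k-1}$, so every decreasing $m\ge0$ satisfies
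$$\frac12\sum_{k\le0}2^k\sqrt{m(t_k)}\le\int\sqrt m\,dG\le\sum_{k\le0}2^k\sqrt{m(t_k)}.\tag{5}$$

## 3. Proof of Theorem 1(a)

Let $\mathcal F$ be the ideal of elements of $\mathcal N$ whose support has finite trace. A *test family* is a finitely supported family $\mathbf b=(b_\alpha)$ in $\mathcal F_+$. Write
$$b=\sum_\alpha b_\alpha,\qquad\langle y,\mathbf b\rangle=\sum_\alpha\sigma(b_\alpha^{1/2}y_\alpha b_\alpha^{1/2})\in[0,\infty].$$
This pairing is additive in each variable.

**Lemma 6.** *If $\langle y,\mathbf b\rangle\le\|b\|_{F'}$ for all test families, then $y$ has a majorant $a$ with $\|a\|_F\le1$.*

*Proof.* On the self-adjoint part of $\mathcal F$, the functional
$$z\mapsto\inf_{\mathbf b}\big(\|z+b\|_{F'}-\langle y,\mathbf b\rangle\big)$$
is sublinear and lies between $-\|z\|_{F'}$ and $\|z\|_{F'}$. By Hahn–Banach it dominates a linear functional $\Phi$. Then $|\Phi(z)|\le\|z\|_{F'}$, and $\Phi(z)\ge\sigma(z^{1/2}y_\alpha z^{1/2})$ for all $z\in\mathcal F_+$ and all $\alpha$.

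We have $\|z\|_{F'}\le c(\|z\|_1+\|z\|_\infty)$. So $\Phi$ is the sum of a hermitian functional in $L_1(\mathcal N)^*=\mathcal N$ and one in $\mathcal N^*$. Split the latter into its normal and singular parts [Ta, III.2]. This gives $\Phi=\sigma(a\,\cdot)+\omega$ on $\mathcal F$, with $a=a^*\in(L_1+L_\infty)(\mathcal N)$ and $\omega$ singular.

Let $e$ be a projection of finite trace. By hypothesis $ey_\alpha e\in L_1$. The functional $z\mapsto\Phi(eze)-\sigma(ey_\alpha ez)$ is positive on $\mathcal N$. Its normal part has density $e(a-y_\alpha)e$, and its singular part is $\omega(e\cdot e)$. Both parts are therefore positive.

As $e$ is arbitrary, $a\ge y_\alpha$ and $\omega\ge0$ on $\mathcal F_+$. Thus $\sigma(az)\le\|z\|_{F'}$ for $z\in\mathcal F_+$. The isometric identity $F'(\mathcal N)'=F''(\mathcal N)=F(\mathcal N)$ [DDP, §5] gives $\|a\|_F\le1$. ∎

**Lemma 7.** *If $\nu_t(y)\le m(t)$ for all $t$, with $m$ elementary, and $g=\mu(b)\neq0$, then $\langle y,\mathbf b\rangle\le22\int m\,g^\sharp$.*

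*Proof.* Normalize $\int g=1$ and fix $\varepsilon>0$. For $k\le0$ choose projections $r_k$ with
$$\sigma(1-r_k)\le t_k,\qquad\sup_\alpha\|r_ky_\alpha r_k\|\le m(t_k)+\varepsilon.$$
Put $e_k=\bigwedge_{l\le k}r_l$ for $k\le0$, $e_1=0$, and $d_k=e_k-e_{k+1}$. Then $\sigma(1-e_k)\le\frac43t_k$. For $k<0$ we have $d_k\le1-e_{k+1}$, so
$$\sigma(bd_k)\le G^2(\tfrac43t_{k+1})\le\tfrac{16}3\,4^k .$$
The final bound also holds for $k=0$, since $\sigma(b)=1$.

The functional $N(z)=(\sum_\alpha\|y_\alpha^{1/2}zb_\alpha^{1/2}\|_2^2)^{1/2}$ satisfies the triangle inequality. Since $d_k\le r_k$,
$$N(d_k)^2\le(m(t_k)+\varepsilon)\,\sigma(bd_k).$$
The projections $e_{-n}=\sum_{k=-n}^0d_k$ tend to 1 in measure. By Fatou's lemma [FK, Theorem 3.5],
$$\langle y,\mathbf b\rangle^{1/2}=N(1)\le\frac4{\sqrt3}\sum_{k\le0}2^k\sqrt{m(t_k)+\varepsilon}.$$
Let $\varepsilon\to0$ and apply (5) and Lemma 4. The resulting constant is $64/3<22$. ∎

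We also need a summation principle. Suppose that for every $\alpha$ and $n$,
$$y_\alpha\le\sum_{j\le n}y^j_\alpha+z^n_\alpha,$$
where all terms are positive and $z_\alpha^n\to0$ in measure. Then
$$\langle y,\mathbf b\rangle\le\sum_j\langle y^j,\mathbf b\rangle.\tag{6}$$
To see this, conjugate by $b_\alpha^{1/2}$ to get an inequality $v\le s_n+z_n$, with $s_n$ increasing and $z_n\to0$ in measure. Then $\mu_{t+\varepsilon}(v)\le\mu_t(s_n)+\mu_\varepsilon(z_n)$. Let $n\to\infty$, integrate in $t$, and let $\varepsilon\to0$.

We now prove that, for $f=\mu(x)$ and $g=\mu(b)$,
$$\langle Tx,\mathbf b\rangle\le C\int M_f\,g^\sharp.\tag{7}$$

**Case (R).** Let $\pi_k=1_{(2^k,\infty)}(x)$ for $k\in\mathbb Z$, so that $x\le\sum_k2^k\pi_k$. In the notation of (3),
$$\nu(T\pi_k)\le m^{2^k},\qquad \|\pi_k\|_{X_0+X_1}=m^{2^k}(1),\qquad\sum_k2^km^{2^k}\le2M_f .$$
We can therefore choose positive $\lambda_k$, tending to $\infty$ as $|k|\to\infty$, such that $z=\sum_k\lambda_k2^k\pi_k$ converges in $(X_0+X_1)(\mathcal M)$. With $\varepsilon_n=\sup_{|k|>n}\lambda_k^{-1}$,
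$$T_\alpha x\le\sum_{|k|\le n}2^kT_\alpha\pi_k+\varepsilon_nT_\alpha z .$$
Now (6) and Lemma 7 give (7) with $C=44$.

**Case (W).** We first construct a positive linear map $J$ from $(L_1+L_\infty)(0,\infty)$ to $(L_1+L_\infty)(\mathcal M)$ with
$$Jf=x,\qquad \mu(Jh)\prec\prec2\mu(h).$$
Let $\lambda=\lim_{t\to\infty}f(t)$, $B_k=(2^k,2^{k+1}]\cap(2\lambda,\infty)$ and $x_k=x1_{B_k}(x)$. Let $\omega_k(h)$ be the mean of $h$ over $f^{-1}(B_k)$, a set of measure $\tau(1_{B_k}(x))<\infty$. If $\lambda>0$, add the term $x_\infty=x1_{[0,2\lambda]}(x)$, and let $\omega_\infty(h)$ be the limit of $\frac1n\int_0^nh$ along a free ultrafilter. Define, by functional calculus,
$$Jh=\sum_{k:\,x_k\ne0}\frac{\omega_k(h)}{\omega_k(f)}\,x_k .$$
We have $\|x_k\|_\infty\le2\omega_k(f)$, and $\omega_\infty$ vanishes on $L_1$. So $J$ has norm at most 2 on $L_1$ and on $L_\infty$, as required.

Let $h=h_0+h_1$ with $0\le h_i\in X_i$. Using subadditivity and intersecting two projections,
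$$\nu_{2t}(TJh)\le\nu_t(TJh_0)+\nu_t(TJh_1).$$
Taking the infimum over decompositions gives $\nu_t(TJh)\le2M_h(t/2)\le4M_h(t)$.

Take $m_j$ from Lemma 5. By $K$-divisibility, $f=\sum_jf_j$ with $M_{f_j}\le\gamma m_j$. Replacing $f_j$ by $f|f_j|/\sum_l|f_l|$, we may assume $f_j\ge0$. Then
$$T_\alpha x\le\sum_{j\le n}T_\alpha Jf_j+z_\alpha^n,\qquad z_\alpha^n=T_\alpha J\Big(\sum_{j>n}f_j\Big).$$
Here $\nu(TJf_j)\le4\gamma m_j$, and $\mu_t(z_\alpha^n)\le4\gamma\sum_{j>n}m_j(t)\to0$ for each $t$. So (6) and Lemma 7 give (7) with $C=176\gamma$.

**Conclusion.** If $[M_f]_F<\infty$, then (7) and Lemma 6 give a majorant with $\|a\|_F\le C[M_f]_F$.

Suppose $h$ satisfies (1). If $h=0$, then $x=0$ and there is nothing to prove. Otherwise take the Marcinkiewicz norm $\|a\|_F=\sup_t\int_0^t\mu(a)\big/\int_0^th$. Then $\|h\|_F=1$, so $[M_f]_F\le1$, and the majorant satisfies $\mu(a)\prec\prec Ch$. ∎

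## 4. Proof of Theorem 1(b)

Fix decreasing projections $(e_t)_{t>0}$ in $\mathcal N$ with $\sigma(1-e_t)=t$. Let $\mathcal T$ be the family of **all** positive linear maps $Q:X_0+X_1\to\mathcal N$ such that
$$\|e_tQ(h)e_t\|_\infty\le M_h(t)\qquad(h\ge0,\ t>0).$$
Clearly $\mathcal T$ satisfies (W). Fix $f\ge0$, a majorant $a$ of $\mathcal Tf$, and $g\in\mathcal D$ with $\int g=1$.

**Step 1: a norming function.** Let $s_j=\int_{2^{j-1}}^{2^j}g^\sharp$. By (2), choose $\ell_j\ge0$ with $\|\ell_j\|_{X_i'}\le2^{-j/q_i}$ and $\int f\ell_j\ge\frac12M_f(2^j)$. Fix $n$ and put $\ell=\sum_{|j|\le n}s_j\ell_j$. Then
$$\int f\ell\ge\frac14\int_{2^{-n-1}}^{2^n}M_f\,g^\sharp.\tag{8}$$

Given $u>0$, let $m(t)=\min(t^{-1/q_0},u^2t^{-1/q_1})$. Sort the terms of $\ell$ according to which branch attains $m(2^j)$. This gives $\ell=\ell^0+\ell^1$ with $\ell^i\ge0$ and
$$\|\ell^0\|_{X_0'}+u^2\|\ell^1\|_{X_1'}\le\sum_js_jm(2^j)\le\int mg^\sharp=\Big(\int\sqrt m\,dG\Big)^2.\tag{9}$$

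**Step 2: dividing its square root.** Let $Y_i$ be the r.i. space with norm $\|\phi\|_{Y_i}=\||\phi|^2\|_{X_i'}^{1/2}$. Since $\sqrt\ell\le\sqrt{\ell^0}+\sqrt{\ell^1}$, inequalities (9) and (5) give
$$K(u,\sqrt\ell;Y_0,Y_1)\le\sqrt2\sum_{k\le0}2^k\min(t_k^{-\beta_0},ut_k^{-\beta_1})<\infty .$$
By $K$-divisibility there are $\phi_k\ge0$ with
$$\sqrt\ell\le\sqrt2\,\gamma\sum_{k\le0}2^k\phi_k,\qquad K(u,\phi_k;Y_0,Y_1)\le\min(t_k^{-\beta_0},ut_k^{-\beta_1}).\tag{10}$$

As $u\to\infty$, the $Y_1$-components of nearly optimal decompositions of $\phi_k$ tend to 0 in norm, hence a.e. along a sequence. The Fatou property then gives $\|\phi_k\|_{Y_0}\le t_k^{-\beta_0}$. Letting $u\to0$ gives $\|\phi_k\|_{Y_1}\le t_k^{-\beta_1}$ in the same way. By (2),
$$\int h\phi_k^2\le M_h(t_k)\qquad(h\ge0).\tag{11}$$

**Step 3: a matrix-valued map.** Fix a finite interval of integers $I$ with largest element 0. Call $k\in I$ a *record* at the point $s$ if
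$$2^{k/2}\phi_k(s)\ge2^{l/2}\phi_l(s)\quad\text{for all }l\in I,\ l>k.$$
The index 0 is always a record. Let $\psi_k(s)=\phi_k(s)$ if $k$ is a record at $s$, and $\psi_k(s)=0$ otherwise.

For any $k\in I$, an index $l\ge k$ maximizing $2^{l/2}\phi_l(s)$ is a record, and it satisfies $2^k\phi_k(s)\le2^{(k-l)/2}2^l\psi_l(s)$. Since $\sum_{j\ge0}2^{-j/2}<4$,
$$\sum_{k\in I}2^k\phi_k\le4\sum_{k\in I}2^k\psi_k.\tag{12}$$

For $\xi\in\mathbb C^I$ put $\eta_k=\sum_{l\ge k}2^{(k-l)/2}|\xi_l|$, so that $\|\eta\|_2\le4\|\xi\|_2$. Fix $j\in I$. If $k$ is the first record at $s$ with $k\ge j$, then $|\sum_{l\ge j}\xi_l\psi_l(s)|\le\eta_k\phi_k(s)$. Consequently
$$\Big|\sum_{l\ge j}\xi_l\psi_l\Big|^2\le\sum_{k\ge j}\eta_k^2\phi_k^2 .$$
Define $B(h)=(\int h\psi_k\psi_l)_{k,l\in I}$. This is a positive linear map into matrices. By the last display and (11),
$$\big\|(B_{kl}(h))_{k,l\ge j}\big\|\le16\,M_h(t_j)\qquad(h\ge0,\ j\in I).\tag{13}$$

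**Step 4: random embeddings.** Let $\Delta_k=t_k-t_{k-1}$ and $D_k=e_{t_{k-1}}-e_{t_k}$, so $\sigma(D_k)=\Delta_k$. Choose a projection $\pi$ of trace $\varepsilon=\min_{k\in I}\Delta_k$, and put $n_k=\lfloor\Delta_k/\varepsilon\rfloor\ge\Delta_k/(2\varepsilon)$.

Since $\mathcal N$ is a type II factor, there are partial isometries $v_{k,1},\dots,v_{k,n_k}$ with initial projection $\pi$ and mutually orthogonal ranges under $D_k$. Let $w_k$, $k\in I$, be independent, with $w_k$ uniformly distributed on $\{\pm v_{k,i}:1\le i\le n_k\}$. Put
$$Q_w(h)=\frac1{16}\sum_{k,l\in I}B_{kl}(h)\,w_kw_l^* .$$
The $w_kw_l^*$ are matrix units, and $e_tw_k=0$ whenever $t_k\le t$. Apply (13) with the least $j$ for which $t_j>t$; if there is none, then $e_tQ_w(h)e_t=0$. This shows that $Q_w\in\mathcal T$, and hence $Q_w(f)\le a$.

For $z=\sum_{k\in I}2^kw_k$ we have
$$z^*Q_w(f)z=\frac1{16}\Big(\int f\Big(\sum_{k\in I}2^k\psi_k\Big)^2\Big)\pi,\qquad
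\mathbb E\,zz^*\le2\varepsilon b,\quad\text{where } b=\sum_{k\in I}\frac{4^k}{\Delta_k}D_k .$$
The mean of $g$ over $(t_{k-1},t_k)$ is $\frac34\,4^k/\Delta_k$, so $\mu(b)\prec\prec\frac43g$. Take traces and expectations in $z^*Q_w(f)z\le z^*az$. With Hardy's lemma this gives
$$\frac1{16}\int f\Big(\sum_{k\in I}2^k\psi_k\Big)^2\le2\sigma(a^{1/2}ba^{1/2})\le2\int\mu(a)\mu(b)\le\frac83\int\mu(a)g .$$

Use (12), let $I$ increase to $\{k\le0\}$, and apply (10). We get $\int f\ell\le C\int\mu(a)g$ with $C$ absolute. Letting $n\to\infty$ in (8) finishes the proof. ∎

For fixed $n$ and $I$ only finitely many maps $Q_w$ are used. So the lower bounds for best constants also hold if only finite families, or sequences, are allowed.

## 5. Dirksen's theorem and the best constants

Put $m_r(t)=\min_i(r/t)^{1/q_i}$ for $r>0$. If $X_i=L_{q_i,1}$ and $f$ is decreasing, then (3) shows that $M_f$ is Calderón's operator [Ca]:
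$$M_f(t)=S_{q_0,q_1}f(t)=\frac1{q_0}\int_0^t(s/t)^{1/q_0}f(s)\frac{ds}s+\frac1{q_1}\int_t^\infty(s/t)^{1/q_1}f(s)\frac{ds}s .$$
Indeed, $S_{q_0,q_1}1_{(0,r)}=m_r$. The second term is absent if $q_1=\infty$.

Let $q_0<\tilde q_0<\tilde q_1<q_1$, allowing also $\tilde q_1=q_1=\infty$. Define $\tilde m_r$ and $\tilde\beta_i$ from these exponents. Lemma 4, integration by parts and Cauchy–Schwarz give
$$\int m_rg^\sharp=\Big(\int G\,|(\sqrt{m_r})'|\Big)^2\le\int\frac{|(\sqrt{m_r})'|^2}{|\tilde m_r'|}\cdot\int G^2|\tilde m_r'|=\kappa\int\tilde m_r\,g,\tag{14}$$
where
$$\kappa=\sum_{i=0,1}\frac{\beta_i^2}{4\tilde\beta_i|\beta_i-\tilde\beta_i|}$$
and $0/0=0$.

Integrating (14) over the layers of $f$ shows that $h=\kappa S_{\tilde q_0,\tilde q_1}f$ satisfies (1). Theorem 1(a) therefore gives, under (R) with $p_i=q_i$ and for fully symmetric $E$,
$$\|Tx\|_{E(\ell_\infty)}\le C\kappa\,\|S_{\tilde q_0,\tilde q_1}\|_{E\to E}\,\|x\|_E.$$
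This is the main theorem of [D].

The next estimate holds for arbitrary $X_0,X_1$.

**Proposition 8.** *If $q_0<q<q_1$ and $A=A(q_0,q,q_1)$, then $[M_f]_{L_q}\le6A\|M_f\|_q$.*

*Proof.* Put $\beta=1/(2q)$ and take $\tilde\beta_i=(\beta_i+\beta)/2$. Then
$$\kappa=\sum_i\frac{\beta_i^2}{|\beta_i^2-\beta^2|}\le\sum_i\frac{\beta_i}{|\beta_i-\beta|}=A .$$
Let $\epsilon_i=|1/q_i-1/q|$. Set $k(v)=e^{-\epsilon_0v}$ for $v\ge0$ and $k(v)=e^{\epsilon_1v}$ for $v\le0$. The map $M\mapsto e^{v/q}M(e^v)$ is an isometry from $L_q(0,\infty)$ onto $L_q(\mathbb R)$. It sends $m_r$ to $r^{1/q}k(\cdot-\log r)$ and $\tilde m_r$ to $r^{1/q}\sqrt k(\cdot-\log r)$.

Let $\zeta$ be the unit mass at 0 plus the measure $|(\sqrt k)'|\,dv$. Its total mass is 3. The identity
$$e^{-\epsilon v/2}=e^{-\epsilon v}+\frac\epsilon2\int_0^ve^{-\epsilon w/2}e^{-\epsilon(v-w)}dw\qquad(v\ge0)$$
shows that $\sqrt k\le k*\zeta$. Convolution with $\zeta$ thus defines a positive linear operator $\Pi$, of norm at most 3 on $L_q(0,\infty)$, with $\tilde m_r\le\Pi m_r$ for all $r$.

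Every elementary $m$ is a multiple of some $m_r$, or an increasing limit of such multiples. So (14) gives $\int mg^\sharp\le A\int(\Pi m)g$. By Lemma 5,
$$\int M_fg^\sharp\le2A\int(\Pi M_f)g\le6A\|M_f\|_q\|g\|_{q'}.\qquad∎$$

### Proof of Theorem 2

Take $q_i=p_i$ and $q=p$. Replacing $T$ by $\lambda T$ and $\sigma$ by $c\sigma$ multiplies $C_i$ by $\lambda c^{1/p_i}$ and $\|Tx\|_{L_p(\ell_\infty)}$ by $\lambda c^{1/p}$. So we may assume $C_0=C_1=1$. By Theorem 1, we must estimate $\sup_{\|f\|_p\le1}[M_f]_{L_p}$ over decreasing $f\ge0$.

**Upper bounds.** In the restricted case, Minkowski's inequality gives $\|S_{p_0,p_1}f\|_p\le A\|f\|_p$. Proposition 8 then gives $\mathsf C_{\rm r}\lesssim A^2$.

In the weak type case, $X_i=L_{p_i}$. Splitting $f$ at $t$ gives $M_f\le H_0+H_1$, where
$$H_0(t)=\Big(\frac1t\int_0^tf^{p_0}\Big)^{1/p_0},\qquad H_1(t)=\Big(\frac1t\int_t^\infty f^{p_1}\Big)^{1/p_1},$$
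and $H_1=f$ if $p_1=\infty$.

Let $B=p/(p-p_0)\le A$. Since $1/p_0-1/p\le1/B$ and $B^{1/B}\le2$, Hardy's inequality gives
$$\|H_0\|_p\le B^{1/p_0}\|f\|_p\le2A^{1/p}\|f\|_p .$$

Let $p_1<\infty$ and $\rho=p/p_1$. Every decreasing $\phi\ge0$ satisfies $(\int\phi)^\rho\le\rho\int s^{\rho-1}\phi(s)^\rho ds$, as one sees by differentiating $(\int_0^s\phi)^\rho$. Hence
$$H_1(t)^p\le\rho\,t^{-\rho}\int_t^\infty(s-t)^{\rho-1}f(s)^p\,ds.\tag{15}$$
Integrate in $t$, substitute $t=us$, and use $u^{-\rho}(1-u)^{\rho-1}\le u^{-\rho}+(1-u)^{\rho-1}$. The result is
$$\|H_1\|_p^p\le\frac{\|f\|_p^p}{1-\rho}\le A\|f\|_p^p.$$
The bound by $A\|f\|_p^p$ is trivial if $p_1=\infty$. Thus $\|M_f\|_p\le3A^{1/p}\|f\|_p$, and Proposition 8 gives $\mathsf C_{\rm w}\lesssim A^{1+1/p}$.

**Lower bounds.** Keep $\beta=1/(2p)$ and $\epsilon_i=|1/p_i-1/p|$, and note that $1/\epsilon_0+1/\epsilon_1=pA$. For $0<r<s$ let $g_{r,s}(t)=\max(t,r)^{-1/p'}1_{(0,s)}(t)$. For this function $G(t)^2\le pt^{1/p}$, and
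$$\|g_{r,s}\|_{p'}^{p'}=1+\log(s/r),\qquad G'(t)\ge\frac{t^{\beta-1}}{2\sqrt p}\quad(r<t<s).\tag{16}$$

In the weak type case take $f=1_{(0,1)}$. Any decomposition $f=f_0+f_1$ satisfies $\|f_0\|_{p_0}+\|f_1\|_{p_1}\ge1$, so $M_f=m_1$. Let $g=g_{r,s}$ with $r=e^{-1/\epsilon_1}$ and $s=e^{1/\epsilon_0}$. Then $\log(s/r)=pA$, and $t^\beta\sqrt{m_1(t)}\ge e^{-1/2}$ on $(r,s)$. By Lemma 4 and (16),
$$[M_f]_{L_p}\ge\frac{(pA)^2}{4ep\,(2pA)^{1/p'}}\ge\frac{A^{1+1/p}}{8e}.$$

In the restricted case take $g=g_{1,s}$ and $f=g^{p'-1}$, so that $\|f\|_p\|g\|_{p'}=1+\log s$. Insert $f(t)=t^{-1/p}$ and the bound (16), both valid on $(1,s)$, into the integrals defining $M_f$, $U$ and $V$. The corresponding untruncated power integrals converge. Hence there is $R$, independent of $s$, such that for $R<t<s/R$,
$$M_f(t)\ge\frac A2t^{-1/p},\qquad U(t)\ge\frac{t^\beta}{2\sqrt p\,\epsilon_1},\qquad V(t)\ge\frac{t^\beta}{2\sqrt p\,\epsilon_0}.$$
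On this interval $g^\sharp\ge G'(U+V)\ge\frac A4t^{-1/p'}$. So $\int M_fg^\sharp\ge\frac18A^2\log(s/R^2)$. Divide by $1+\log s$ and let $s\to\infty$. ∎

The order $(p-p_0)^{-1-1/p_0}$ is also sharp under the original hypotheses of Junge and Xu. Indeed, the family $\mathcal T$ for the endpoints $(p_0,\infty)$ has strong type $(p_1,p_1)$ for every $p_1>p_0$.

## 6. The endpoint

In this section $p=q_0$, $L(t)=\log(e/t)$, and $F$ is the r.i. space with norm $\|h\|_F=\|\mu(h)\|_{L_p(0,1)}$. Implied constants depend only on $q_0,q_1$. We use the inequality $L(st)\le L(s)L(t)$ for $s,t\le1$.

**Proposition 9.** *For arbitrary $X_0,X_1$, we have $[M_f]_F\asymp\|M_fL\|_{L_p(0,1)}$.*

*Proof. Upper bound.* Let $g\in\mathcal D$ with $\|g\|_{F'}\le1$. Then $\|g\|_{p'}\le1$ and $\|g\|_1\le1$. The function $\phi(t)=t^{1/(2p')}\sqrt{g(t)}$ is therefore bounded by 1, and has norm at most 1 in $Z=L_{2p'}((0,1),dt/t)$.

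By (4), $tG'\le\frac12t^{\beta_0}\phi$. So for $t\le1$,
$$u(t):=t^{-\beta_0}U(t)\le\frac12\int_0^t(s/t)^{\delta/2}\phi(s)\frac{ds}s,\qquad
v(t):=t^{-\beta_0}V(t)\le1+\frac12\int_t^1\phi(s)\frac{ds}s .$$
Young's inequality gives $\|u\|_Z\le1/\delta$. Hardy's inequality in the variable $\log(1/t)$ gives $\|v/L\|_Z\le2$, since $2p'\ge2$. Moreover,
$$t^{1/p'}g^\sharp\le\tfrac12\phi(u+v)+\tfrac\delta2uv.$$
By Hölder's inequality, $\|g^\sharp/L\|_{L_{p'}(0,1)}\lesssim1$. Hence $\int_0^1M_fg^\sharp\lesssim\|M_fL\|_{L_p(0,1)}$.

For $t\ge1$ we have $M_f(t)\le M_f(1)t^{-1/q_1}$. Also $U(1)\le1/\delta$. By Lemma 4,
$$\int_1^\infty M_fg^\sharp\le M_f(1)\Big(\int t^{-\beta_1}dG\Big)^2\le(1+1/\delta)^2M_f(1)\lesssim\|M_fL\|_{L_p(0,1)}.$$

*Lower bound.* Assume $f\ne0$ and put $N=M_fL$, a decreasing function on $(0,1)$. For $0<\varepsilon<\frac12$ let
$$g(t)=N(\max(t,\varepsilon))^{p-1}1_{(0,1)}(t),\qquad I_\varepsilon=\int_\varepsilon^1N^p.$$
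Since $N(\varepsilon)\le4N(2\varepsilon)$, we have $\|g\|_{F'}\le\|g\|_{p'}\lesssim I_\varepsilon^{1/p'}$.

Let $\varepsilon<t<1$. Since $s^{1/p}M_f(s)$ increases,
$$g(s)\le g(t)(t/s)^{1/p'}L(s/t)^{p-1}\qquad(s<t).$$
Therefore $G(t)^2\lesssim tg(t)$ and $G'(t)\gtrsim\sqrt{g(t)/t}$. We also have $U(t)\ge G(t)\ge\sqrt{tg(t)}$, and
$$V(t)\gtrsim t^{\beta_0}\int_t^1\big(s^{1/p}M_f(s)L(s)\big)^{\frac{p-1}2}\frac{ds}s
\ge t^{1/2}M_f(t)^{\frac{p-1}2}\int_t^1L(s)^{\frac{p-1}2}\frac{ds}s\gtrsim\sqrt{tg(t)}\,(L(t)-1).$$
It follows that $g^\sharp\ge G'U+\frac\delta{2t}UV\gtrsim gL$ on $(\varepsilon,1)$. Thus $\int M_fg^\sharp\gtrsim I_\varepsilon$, and $[M_f]_F\gtrsim I_\varepsilon^{1/p}$. Let $\varepsilon\to0$. ∎

### Proof of Theorem 3

Take $X_0=L_p$, $X_1=L_q$ and $q_1=q$. The function $f=\mu(x)$ is supported in $(0,1)$. Define $H_0,H_1$ as in Section 5, with $p_0=p$ and $p_1=q$. Then $H_0\le M_f\le H_0+H_1$, where the first inequality is Hölder's inequality on $(0,t)$.

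By Fubini's theorem,
$$\int_0^1(H_0L)^p=\frac1{p+1}\int_0^1f^p\,(L^{p+1}-1).$$
Since also $H_0\ge f$, the left side is comparable to $\int_0^1f^pL^{p+1}$.

If $q<\infty$, then (15) with $\rho=p/q$ gives
$$\int_0^1(H_1L)^p\le\rho\int_0^1u^{-\rho}(1-u)^{\rho-1}L(u)^p\,du\cdot\int_0^1f^pL^p\lesssim\int_0^1f^pL^p.$$
The final bound is trivial if $q=\infty$. By Proposition 9,
$$[M_f]_F^p\asymp\int_0^1f^pL^{p+1}.$$
The two assertions now follow from parts (a) and (b) of Theorem 1. ∎

## References

[BCO] T. Bekjan, Z. Chen, A. Osękowski, *Noncommutative maximal inequalities associated with convex functions*, arXiv:1108.2795.

[BK] Yu. Brudnyi, N. Krugljak, *Real interpolation functors*, Soviet Math. Dokl. 23 (1981), 5–8.

[BS] C. Bennett, R. Sharpley, *Interpolation of Operators*, Academic Press, 1988.

[Ca] A. P. Calderón, *Spaces between $L^1$ and $L^\infty$ and the theorem of Marcinkiewicz*, Studia Math. 26 (1966), 273–299.

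[CR] L. Cadilhac, É. Ricard, *Revisiting the Marcinkiewicz theorem for non-commutative maximal functions*, Publ. Mat. 69 (2025), 195–216.

[Cw] M. Cwikel, *K-divisibility of the K-functional and Calderón couples*, Ark. Mat. 22 (1984), 39–62.

[D] S. Dirksen, *Weak-type interpolation for noncommutative maximal operators*, J. Operator Theory 73 (2015), 515–532; arXiv:1212.5168.

[DDP] P. Dodds, T. Dodds, B. de Pagter, *Noncommutative Köthe duality*, Trans. Amer. Math. Soc. 339 (1993), 717–750.

[FK] T. Fack, H. Kosaki, *Generalized s-numbers of τ-measurable operators*, Pacific J. Math. 123 (1986), 269–300.

[GPP] A. González-Pérez, J. Parcet, J. Pérez García, *Maximal weak Orlicz types and the strong maximal on von Neumann algebras*, arXiv:2404.12061.

[H] Y. Hu, *Noncommutative extrapolation theorems and applications*, Illinois J. Math. 53 (2009), 463–482.

[J] M. Junge, *Doob's inequality for non-commutative martingales*, J. Reine Angew. Math. 549 (2002), 149–190.

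[JSWZ] Y. Jiao, F. Sukochev, L. Wu, D. Zanin, *Distributional inequalities for noncommutative martingales*, arXiv:2103.08847.

[JX1] M. Junge, Q. Xu, *On the best constants in some non-commutative martingale inequalities*, Bull. London Math. Soc. 37 (2005), 243–253.

[JX2] M. Junge, Q. Xu, *Noncommutative maximal ergodic theorems*, J. Amer. Math. Soc. 20 (2007), 385–439.

[KPS] S. Krein, Ju. Petunin, E. Semenov, *Interpolation of Linear Operators*, Amer. Math. Soc., 1982.

[Ta] M. Takesaki, *Theory of Operator Algebras I*, Springer, 1979.
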